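\documentclass[12pt]{amsart}

\usepackage[a4paper,left=2.2cm,right=2.2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=cyan,linkcolor=blue}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FK}{\mathcal{FK}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Fomin--Kirillov algebras and curves of genus two]{On the Fomin--Kirillov algebras and curves of genus two}
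\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang found by computer a nonzero primitive element of degree $14$ in the identity component of the Fomin--Kirillov algebra $\FK_6$, and deduced that $\FK_6$ contains a polynomial subalgebra. We prove this theorem without machine computation. The coefficients of our element are mapping degrees on the space of six-sheeted coverings of the sphere by curves of genus two, and $14$ is the number of branch points. The element is invariant under all of $\Sym_6$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Let $V_n$ be the complex vector space spanned by symbols $x_{ij}=-x_{ji}$, $1\le i\ne j\le n$. The Fomin--Kirillov algebra $\FK_n$ \cite{FK99} is the quotient of the tensor algebra $T(V_n)$ by the ideal generated by
\begin{equation}\label{eq:rel}
 x_{ij}^2,\qquad x_{ij}x_{kl}-x_{kl}x_{ij},\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}
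 \qquad(i,j,k,l\text{ distinct}).
\end{equation}
The symmetric group $\Sym_n$ acts by permuting indices. We give $x_{ij}$ degree $1$ and group degree $(ij)$. The \emph{identity component} is the part of group degree $e$. For $u$ of group degree $\sigma$, put $c(u\otimes v)=\sigma.v\otimes u$. With this braiding, $T(V_n)$ and $\FK_n$ are braided Hopf algebras in which the generators are primitive \cite{MS00}. Here $p$ is \emph{primitive} if $\Delta(p)=p\otimes1+1\otimes p$.

Varieties are complex, and cohomology has complex coefficients.

\subsection{Main results}
We give a short geometric proof of the following theorem. It is due to Zhang \cite[Theorem 1.1]{Zha26}, who states the invariance for the subgroup $\Sym_5$.

\begin{theorem}\label{thm:main1}
There is a nonzero $\Sym_6$-invariant primitive element $p$ of degree $14$ in the identity component of $\FK_6$. It generates a polynomial subalgebra, so $\FK_6$ is infinite-dimensional.
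\end{theorem}

A list of $14$ transpositions which generate $\Sym_6$ and have product $e$ describes a covering $C\to\PP^1$ of degree $6$, with $C$ of genus $2$. Up to affine changes of coordinate, the coverings with this monodromy and with real branch points form a simplex of real dimension $12$. The hyperelliptic map of $C$ gives a rational map $g$ from the space of all coverings to a variety $M$, also of real dimension $12$. Up to a sign, \emph{the coefficient of a word in $p$ is the degree of $g$ on its simplex}, taken over a general point of $M$. Primitivity says that a boundary has degree zero. Nonvanishing comes from the hard Lefschetz theorem and the fact that $H^{14}(M)=0$. Both arguments rest on one dimension count for curves $y^2=s(z)$, Lemma~\ref{lem:dim}.

As in \cite{Zha26}, the theorem has a second consequence.

\begin{theorem}\label{thm:main2}
For $n\ge6$, the algebra $\FK_n$ is infinite-dimensional, and its canonical surjection onto the Nichols algebra $\mathcal B(V_n)$ has nonzero kernel.
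\end{theorem}

In \cite{Zha26} the element is a sum of $5400$ monomials, and both its primitivity and its nonvanishing are established by computer. Andruskiewitsch et al.\ \cite{AAHLRV26} proved that $\mathcal B(V_6)$ itself is infinite-dimensional. They reduce to characteristic $3$, semisimplify, and apply the classification of Heckenberger and Vendramin \cite{HV17}. That argument does not provide the primitive element. Our proof uses no classification, no result on $\FK_n$ for $n\le5$, and no calculation with the relations beyond degree $2$. Its one deep input is general: the decomposition and relative hard Lefschetz theorems \cite{BBD82}, stated in Section~\ref{sec:nonzero}. We do not evaluate the coefficients of $p$, and we do not reprove the result of \cite{AAHLRV26} on $\mathcal B(V_6)$.

Several ideas below come from earlier work. The description of braided shuffles by points moving on parallel lines is due to Ellenberg, Tran and Westerland \cite{ETW17} and to Kapranov and Schechtman \cite{KS19}. The latter also relate Nichols algebras to intersection complexes. Chang \cite{Cha23} applied this relation to coverings of degree at most $5$, using small compactifications of Hurwitz spaces. Our removal of signs is a form of Vendramin's cocycle twist \cite{Ven12}. The passage from $p$ to its consequences is Zhang's.

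\section{Branch-point analysis}

In this section we translate words into coverings, construct the map $g$, and choose the point over which degrees will be taken.

\subsection{Words and coverings}
Call a tuple $\tau=(\tau_1,\dots,\tau_{14})$ of transpositions \emph{admissible} if its entries generate $\Sym_6$ and $\tau_1\cdots\tau_{14}=e$. Let $\cH$ be the set of admissible tuples up to simultaneous conjugation. The braid group acts on admissible tuples, and on $\cH$, by
\[
 \beta_i:(\dots,\tau_i,\tau_{i+1},\dots)\longmapsto(\dots,\tau_i\tau_{i+1}\tau_i,\tau_i,\dots),\qquad 1\le i\le13.
\]
For $J\subseteq\{1,\dots,14\}$, let $\beta_J$ be the shortest product of the $\beta_i$ which brings the positions in $J$ to the front, and let $\ell(J)$ be its length.

In the Clifford algebra with anticommuting generators $e_1,\dots,e_6$ of square $1$, put $\gamma_{ij}=(e_i-e_j)/\sqrt2$. Then
\begin{equation}\label{eq:cliff}
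 \gamma_{ij}\,v=-((ij).v)\,\gamma_{ij}\qquad\text{for } v\in\operatorname{span}(e_1,\dots,e_6).
\end{equation}
If $\tau$ is admissible and $\tau_r=(i_rj_r)$, then $\gamma_{i_1j_1}\cdots\gamma_{i_{14}j_{14}}$ is invertible and central, hence a nonzero scalar. The tensor
\[
 x_\tau=(\gamma_{i_1j_1}\cdots\gamma_{i_{14}j_{14}})\;x_{i_1j_1}\otimes\cdots\otimes x_{i_{14}j_{14}}\in V_6^{\otimes14}
\]
is unchanged when $i_r$ and $j_r$ are exchanged, so it depends only on $\tau$. For a function $\varphi:\cH\to\CC$, put $x(\varphi)=\sum_\tau\varphi(\tau)x_\tau$, summed over all admissible tuples.

\begin{lemma}\label{lem:words}
The tensor $x(\varphi)$ is $\Sym_6$-invariant and has group degree $e$. Moreover:
\begin{enumerate}
\item If $\varphi$ is $\beta_i$-invariant, then $x(\varphi)$ is a sum of tensors having one of the relations \eqref{eq:rel} in positions $i,i+1$.
\item If $x(\varphi)$ vanishes in $\FK_6$, then $\varphi=\sum_{i=1}^{13}\varphi_i$ with $\varphi_i$ invariant under $\beta_i$.
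\item In $T(V_6)$, the component of $\Delta(x(\varphi))$ of bidegree $(k,14-k)$, viewed in $V_6^{\otimes 14}$, is
\[
 x\Big(\sum_{|J|=k}(-1)^{\ell(J)}\,\varphi\circ\beta_J^{-1}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Sym_6$ acts on the Clifford algebra by automorphisms, $\sigma.x_\tau=x_{\sigma\tau\sigma^{-1}}$. This gives the invariance. Let $c_i$ be the braiding in positions $i,i+1$. By \eqref{eq:cliff}, $c_ix_\tau=-x_{\beta_i\tau}$. The operator $-c$ permutes the tensors $\pm x_{ij}\otimes x_{kl}$, and its orbit sums are the relations \eqref{eq:rel}, up to sign. Thus the relations span $\ker(1+c)$, and (1) follows.

For (2), write $x(\varphi)=\sum_i v_i$ with $v_i\in\ker(1+c_i)$. Delete the non-admissible monomials from each $v_i$ and average over $\Sym_6$. Both operations commute with $c_i$ and fix $x(\varphi)$, and they turn $v_i$ into a tensor $x(\varphi_i)$.

Finally, the component in (3) is the sum, over all $J$ with $|J|=k$, of the results of braiding the factors in positions $J$ to the front. This braiding sends $x_\tau$ to $(-1)^{\ell(J)}x_{\beta_J\tau}$.
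\end{proof}

Let $\Aff\cong\CC^{13}$ be the space of monic polynomials of degree $14$ in $t$ whose roots sum to zero. Its origin $0$ is $t^{14}$. Put $E=\{\xi\in\RR^{14}:\sum\xi_j=0\}$, and let
\[
 \rho:E\oplus\ii E\longrightarrow\Aff
\]
send a list of roots to its polynomial. This is the quotient map by $\Sym_{14}$.

Consider the connected six-sheeted coverings of $\PP^1$ which are simply branched over the roots of a squarefree member of $\Aff$ and unbranched elsewhere. They form the \emph{Hurwitz space}, an irreducible finite \'etale cover of the squarefree locus of $\Aff$; see \cite{Ful69}. Let $X$ be the normalisation of $\Aff$ in its function field. We use two standard facts about the finite map $X\to\Aff$.

\begin{enumerate}
\item[(H1)] If the roots have distinct real parts, loops that reach them vertically from a base point far below, read from left to right, label the points of the fibre by $\cH$. Labels stay constant until two real parts cross. When the $(i+1)$st root moves to the left above the $i$th, labels change by $\beta_i$.
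\item[(H2)] Near a polynomial with exactly $13$ distinct roots, $X\to\Aff$ is a disjoint union of cyclic covers branched along the discriminant. When the $i$th and $(i+1)$st roots collide, the sets of sheets which come together are the orbits of $\beta_i$.
\end{enumerate}

\subsection{Coverings and sextics}
Regard polynomials in $z$ of degree at most $6$ as binary sextics, so that $\infty$ may be a root. Regard $q=z(z-1)$ as the binary cubic with roots $0,1,\infty$. Let $B$ be the set of monic squarefree polynomials $a$ of degree $6$ with $a(0)a(1)\ne0$, and put
\[
 \widetilde Z=\{(a,h,s): a\in B,\ \ \deg h,\deg s\le6,\ \ a\mid h^2-q^2s\}.
\]
The pair $(a,h)$ is arbitrary and determines $s$ up to adding a multiple of $a$. Hence $\widetilde Z\cong B\times\CC^8$. Each triple defines a curve $\Gamma\subset\PP^1\times\PP^1$, of degree $6$ in $z$ and $2$ in $t$, with equation
\[
 \Phi(z,t):=\frac{(at-h)^2-q^2s}{a}=at^2-2ht+\frac{h^2-q^2s}{a}=0 .
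\]
We have $\disc_t\Phi=4q^2s$. The curve is singular at the three \emph{marked points} $(\zeta,h(\zeta)/a(\zeta))$, $\zeta\in\{0,1,\infty\}$. It has six distinct points over $t=\infty$, so it is smooth and unramified there.

Suppose $s\ne0$. Let $C$ be the normalisation of the double cover $y^2=s(z)$ of $\PP^1$, and let
\[
 f=(h+qy)/a:\ C\longrightarrow\PP^1.
\]
Then $\Gamma$ is reduced. It consists of the birational image of $C$ under $(z,f)$ and of the lines $z=\zeta$ for which $\zeta$ is a root of $a$ and a multiple root of $s$. There are at most three such lines.

The polynomial $\disc_z\Phi$ has degree $20$ in $t$ and leading coefficient $\disc a$. If $\Gamma$ contains the line $t=t_0$, it vanishes at $t_0$ to order at least $10$. Otherwise the formula for the discriminant of an order \cite[Chapter III]{Ser79} gives
\begin{equation}\label{eq:disc}
 \ord_{t_0}\disc_z\Phi=2\sum_P\delta_P+\sum_Q(e_Q-1).
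\end{equation}
Here $P$ and $Q$ run over the points above $t_0$ of $\Gamma$ and of its normalisation, $\delta_P$ is the delta invariant, and $e_Q$ is the ramification index. Since the marked points are singular,
\[
 \br(a,h,s):=\frac{\disc_z\Phi}{\disc a\cdot\prod_{\zeta\in\{0,1,\infty\}}\big(t-h(\zeta)/a(\zeta)\big)^2}
\]
is a monic polynomial of degree $14$. This also holds for $s=0$: then $h=t_0a$ for some $t_0\in\CC$, so $\Phi=a(t-t_0)^2$ and $\br=(t-t_0)^{14}$.

\begin{lemma}\label{lem:roots}
Let $s\neq0$. Then $f$ sends its critical points, and all points of $C$ over multiple roots of $s$, to roots of $\br$. Moreover, $\br$ has at least two distinct roots.
\end{lemma}

\begin{proof}
If $\Gamma$ contains the line $t=t_0$, then $t_0$ is a root of $\br$. By \eqref{eq:disc}, any other $t_0$ is a root if it lies under a ramification point, an unmarked singular point, or a marked point with $\delta_P\ge2$. This covers the critical points.

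Let $\zeta$ be a multiple root of $s$. If $a(\zeta)\ne0$, the point of $\Gamma$ over $\zeta$ has local equation $w^2=q^2s$, with $w=at-h$. It is singular, and $\delta_P\ge2$ if it is marked. If $a(\zeta)=0$, the points in question lie both on the image of $C$ and on the component $z=\zeta$, so they are singular and unmarked.

Finally, $C$ has at most two components and $f$ has total degree at least $3$. On some component $f$ has degree at least $2$, and therefore at least two critical values.
\end{proof}

Let $Z\subset\widetilde Z$ be the locus where $\br\in\Aff$. Translation of $t$ adds a multiple of $a$ to $h$ and gives $\widetilde Z\cong Z\times\CC$. So $Z$ is smooth and irreducible of dimension $13$. The scaling
\begin{equation}\label{eq:scale}
 (a,h,s)\longmapsto(a,\lambda h,\lambda^2s),\qquad\lambda\in\CC^\times,
\end{equation}
multiplies the roots of $\br$ by $\lambda$.

\begin{lemma}\label{lem:dim}
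The map $(\br,a):Z\to\Aff\times B$ is finite. Partition $Z$ by the conditions on $s$ in the table below. Then $\br^{-1}(0)=Z_6=B\times\{(0,0)\}$, and the stated bounds hold.
\[
\begin{array}{c|l|c|c}
 &\text{condition on } s&\text{dimension}&\text{dimension of fibres of }\br\\ \hline
 Z_0&\text{all roots have multiplicity}\le3&13&0\\
 Z_1&\text{a root has multiplicity $4$ or $5$}&\le10&\le1\\
 Z_2&\text{a root has multiplicity $6$}&\le8&\le2\\
 Z_6&s=0&6&6
\end{array}
\]
\end{lemma}

\begin{proof}
The description of $\br^{-1}(0)$ follows from Lemma~\ref{lem:roots}. Finiteness then follows from Nakayama's lemma for the grading defined by \eqref{eq:scale}.

The pair $(a,s)$ determines the values of $h$ at the roots of $a$ up to sign. It therefore determines a point of $Z$ up to finitely many choices. Sextics with a root of multiplicity at least $4$ form a family of dimension $4$, and sixth powers form one of dimension $2$. This gives the third column.

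Now fix $\br$, with set of roots $S$, and let $s\ne0$. If $f$ is constant on a component of $C$, discard that component. By Lemma~\ref{lem:roots}, what remains is a covering $(C,f)$ of degree at most $6$ branched only over $S$. There are finitely many such coverings, so we may fix one.

The map $z:C\to\PP^1$, taken modulo $\mathrm{PGL}_2$, then determines $(a,h,s)$ up to finitely many choices. Indeed, $\Gamma$ is the union of the image of $(z,f)$ and of some lines $t=t_0$ and $z=\zeta$, with $t_0\in S$ and $\zeta\in z(f^{-1}S)$. There are finitely many choices of the coordinate $z$, because $0,1,\infty$ must be roots of $\disc_t\Phi\ne0$.

It remains to count parameters for $z$ modulo $\mathrm{PGL}_2$. If a component was discarded, $z$ is an isomorphism and there are none. Otherwise, let $m_1,\dots,m_r$ be the multiplicities of the multiple roots of $s$, and put $m=\sum\lfloor m_i/2\rfloor$. Then $z$ is
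\begin{itemize}
\item for $m=0$, the unique pencil of degree $2$ on a curve of genus $2$;
\item for $m=1$, a complete linear system of degree $2$ on a curve of genus $1$;
\item for $m=2$, a line in the plane of effective divisors of degree $2$ on $\PP^1$;
\item for $m=3$, an isomorphism between the two rational components of $C$.
\end{itemize}
In each case there are $m$ parameters, and prescribing $r$ distinct fibres leaves at most $m-r$. By Lemma~\ref{lem:roots}, the fibres over the $r$ multiple roots of $s$ lie in the finite set $f^{-1}S$. So at most $\sum(\lfloor m_i/2\rfloor-1)$ parameters remain. This number is $d$ on $Z_d$ for $d=0,1,2$.
\end{proof}

The M\"obius transformations permuting $0,1,\infty$ form a group $\Sym_3$. It acts on the space $\PP^6$ of binary sextics and preserves the open set $B$. Put
\[
 M=\PP^6/\Sym_3,\qquad M^\circ=B/\Sym_3,
\]
and map $Z$ to $M$ by taking the class of $a$.

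\begin{proposition}\label{prop:Y}
There are an irreducible variety $Y$, a proper birational morphism $\nu:Y\to X$ and a morphism $g:Y\to M$ with the following properties, where $\pi:Y\to\Aff$ is the composite of $\nu$ with $X\to\Aff$.
\begin{enumerate}
\item There is a finite surjection $Z\to Y^\circ:=g^{-1}(M^\circ)$ compatible with the maps to $\Aff$ and $M$.
\item The map $(\pi,g):Y\to\Aff\times M$ is finite, and $g(\pi^{-1}(0))=M$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dim}, $\br:Z\to\Aff$ is dominant. So $s$ and $\br$ are both squarefree on a dense open subset of $Z$. There $C$ has genus $2$ and $f$ has degree $6$, and by \eqref{eq:disc} the pair $(C,f)$ is a point of the Hurwitz space over $\br$. This defines a dominant rational map from $Z$ to $X$. It is a morphism, because $Z$ is normal and $X$ is finite over $\Aff$. Let $Y$ be the closure of the image of $Z$ in $X\times M$, with projections $\nu$ and $g$.

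On the open subset above, $(C,f)$ determines the class of $a$ in $M$. Indeed, $z$ is the hyperelliptic map, so it is unique modulo $\mathrm{PGL}_2$. The set $\{0,1,\infty\}$ is recovered from the image $\Gamma$ of $(z,f)$ as the set of multiple roots of $\disc_t\Phi$. The roots of $a$ are the images of the poles of $f$. Thus $\nu$ is generically injective, hence birational.

The map $Z\to X\times M^\circ$ is finite by Lemma~\ref{lem:dim}, so its image is closed and equals $Y^\circ$. This proves (1). The map $(\pi,g)$ is finite by construction. The set $g(\pi^{-1}(0))$ is closed and contains the image $M^\circ$ of $Z_6$, which proves (2).
\end{proof}

\subsection{General position}
Let $\Omega\subseteq X$ be the largest open set over which $\nu$ is an isomorphism. We regard $g$ also as a map $\Omega\to M$. Let $\Lambda\subset\Aff\setminus\{0\}$ consist of the polynomials whose roots lie on at most two horizontal lines. Let $\Lambda'\subset\Lambda$ be the closed subset of those which have at most $12$ distinct roots, or have a multiple root and only real roots. Then $\dim_\RR\Lambda'\le12$.

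We shall use twice the following elementary fact, which holds because $E$ is totally real.
\begin{enumerate}
\item[(R)] A complex subvariety of $E\oplus\ii E$ of dimension $m$ meets any translate of $E$ or of $\ii E$ in a set of real dimension at most $m$.
\end{enumerate}

\begin{proposition}\label{prop:general}
There is a smooth point $b\in M^\circ$ such that the closed set $\Sigma=\nu(g^{-1}(b))\subset X$ has no points over $\Lambda'$, and all its points over $\Lambda$ lie in $\Omega$.
\end{proposition}

\begin{proof}
The set $\rho^{-1}(\Lambda)$ lies in finitely many subspaces $E\oplus\ii\RR w$, $w\in E$. By (R), a subvariety of $\Aff$ of dimension $m$ meets $\Lambda$ in real dimension at most $m+1$. For $d=1,2$, the locus in $\Aff$ over which the fibres of $Z_d$ have dimension $j\le d$ has dimension at most $\dim Z_d-j$. Hence
\[
 \dim_\RR\big(Z_d\cap\br^{-1}\Lambda\big)\le\max_{j\le d}\big((\dim Z_d-j+1)+2j\big)\le12 .
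\]
Also $\dim_\RR(Z_0\cap\br^{-1}\Lambda')\le12$. Scaling by positive reals acts freely on these three semialgebraic sets and fixes $a$. So their images in $M^\circ$ have real dimension at most $11$, and we can choose a smooth point $b$ outside them.

By Proposition~\ref{prop:Y}(1), $g^{-1}(b)$ has no points over $\Lambda'$. Its points over $\Lambda$ lie in the complement in $Y^\circ$ of the image of the closed set $Z\setminus Z_0$. This complement is open, and $\pi$ has finite fibres on it. So these points are isolated in their fibres under $\nu$. As $X$ is normal, Zariski's main theorem shows that they lie over $\Omega$.
\end{proof}

\section{The primitive element}

Fix $b$ and $\Sigma$ as in Proposition~\ref{prop:general}. Call a continuous map $\psi$ from an oriented manifold to $X$ \emph{good} if $\psi^{-1}(\Sigma)$ is compact and contained in $\psi^{-1}(\Omega)$. A good map on a $12$-manifold has a \emph{degree}, namely the Brouwer degree over $b$ of $g\circ\psi:\psi^{-1}(\Omega)\to M$. For a good map on a $13$-manifold with boundary, the degrees on the boundary components add up to zero.

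Let $K\subset\Aff$ be the image under $\rho$ of the unit sphere of $E$. Ordering the roots identifies $K$ with a closed $12$-simplex, whose interior $K^\circ$ is its squarefree part. Fix an orientation of $K^\circ$. For $\tau\in\cH$, let $K_\tau\subset X$ be the lift of $K^\circ$ with label $\tau$. The inclusion of $K_\tau$ is good, because $K\subset\Lambda$ and $K\setminus K^\circ\subset\Lambda'$. Let $\varphi(\tau)\in\mathbb Z$ be its degree, and define
\[
 p=\text{the image of }x(\varphi)=\sum_\tau\varphi(\tau)\,x_\tau\text{ in }\FK_6 .
\]

\subsection{Primitivity and boundaries}

\begin{proposition}\label{prop:prim}
The element $p$ is primitive.
\end{proposition}

\begin{proof}
Fix $1\le k\le13$. Let $\overline N$ be the set of unit vectors $(\xi,v)\in E\times\RR$ with
\[
 \xi_1\le\dots\le\xi_k,\qquad\xi_{k+1}\le\dots\le\xi_{14},\qquad v\ge0 .
\]
Map $\overline N$ to $\Lambda$ by taking the polynomial with roots $\xi_j+\ii(14-k)v$ for $j\le k$ and $\xi_j-\ii kv$ for $j>k$. Removing the preimage of $\Lambda'$ leaves an orientable $13$-manifold $N$ with boundary. Its interior is contractible and maps to squarefree polynomials. Its boundary components are of two kinds.
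\begin{itemize}
\item For each $j\ne k$, there is a face $F_j$ on which $\xi_j=\xi_{j+1}$ and the other inequalities are strict.
\item For each $J$ with $|J|=k$, there is a copy $K^J$ of $K^\circ$. On it $v=0$, the $\xi_j$ are distinct, and $\xi_1,\dots,\xi_k$ occupy the positions $J$ when all the $\xi_j$ are arranged in increasing order.
\end{itemize}
The identification of $K^J$ with $K^\circ$ permutes coordinates, with determinant $(-1)^{\ell(J)}$ on $E$. So we may orient $N$ so that each $K^J$ occurs in the boundary with sign $(-1)^{\ell(J)}$.

For $\tau\in\cH$, lift the interior of $N$ to $X$ so that the label is $\tau$ on the region $\xi_1<\dots<\xi_{14}$. By (H2), the lift extends to a continuous map $\psi_\tau:N\to X$. The points of $\overline N$ which map into the image of $\Sigma$ in $\Aff$ form a compact set. By Proposition~\ref{prop:general}, this set lies in $N$ and $\psi_\tau$ is good.

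Start near $K^J$ and slide the upper $k$ roots to the left of all the others. By (H1), labels change by $\beta_J$. Hence $\psi_\tau$ maps $K^J$ onto the simplex with label $\beta_J^{-1}\tau$. Let $\varphi_j(\tau)$ be the degree of $\psi_\tau$ on $F_j$. Since the boundary has degree zero,
\[
 \sum_{|J|=k}(-1)^{\ell(J)}\varphi(\beta_J^{-1}\tau)=-\sum_{j\ne k}\varphi_j(\tau).
\]
By (H2), the maps $\psi_\tau$ and $\psi_{\beta_j\tau}$ agree on the connected face $F_j$. So $\varphi_j$ is $\beta_j$-invariant. By Lemma~\ref{lem:words}(1) and (3), the component of $\Delta(x(\varphi))$ of bidegree $(k,14-k)$ is a sum of tensors having a relation in positions $j,j+1$ for some $j\ne k$. It therefore vanishes in $\FK_6\otimes\FK_6$.
\end{proof}

\subsection{Nonvanishing and hard Lefschetz}\label{sec:nonzero}
Let $u\in H^{12}(Y)$ be the pullback under $g$ of the class of the point $b$.

\begin{lemma}\label{lem:zero}
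If $p=0$, then $u$ restricts to zero on $\pi^{-1}(K)$.
\end{lemma}

\begin{proof}
Let $K_X$ be the preimage of $K$ in $X$. Since $K_X\cap\Sigma\subset\Omega$, the orientation class in $H^{12}(M,M\setminus\{b\})$ pulls back, by excision, to a class $\theta\in H^{12}(K_X,K_X\setminus\Sigma)$. The restriction of $u$ to $\pi^{-1}(K)$ is the pullback under $\nu$ of the image of $\theta$ in $H^{12}(K_X)$. We show that this image is zero.

Let $U=\bigsqcup_\tau K_\tau$, and let $U'\subset K_X$ be the open set obtained by adding the points over the open facets of $K$. The support $K_X\cap\Sigma$ is a compact subset of $U$. So $\theta$ reaches $H^{12}(K_X)$ through the maps
\[
 \CC^{\cH}=H^{12}_c(U)\longrightarrow H^{12}_c(U')\longrightarrow H^{12}(K_X),
\]
and its class in the first group is $\varphi$. By (H2), $U'\setminus U$ has one open $11$-cell for each $i$ and each orbit of $\beta_i$ on $\cH$. The coboundary of this cell is, up to sign, the indicator function of the orbit. Thus all $\beta_i$-invariant functions vanish in $H^{12}_c(U')$. If $p=0$, so does $\varphi$, by Lemma~\ref{lem:words}(2).
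\end{proof}

We now use the decomposition and relative hard Lefschetz theorems \cite[Th\'eor\`emes 6.2.5 and 6.2.10]{BBD82}; see also \cite[\S1.6]{dCM09}. Let $\pi$ be a projective morphism from an irreducible variety $Y$, let $\IC_Y$ be the intersection complex, and let $\eta$ be the first Chern class of a $\pi$-ample line bundle. The theorems state that
\begin{equation}\label{eq:BBD}
 R\pi_*\IC_Y\cong\bigoplus_iP_i[-i],\qquad\eta^i:P_{-i}\xrightarrow{\ \cong\ }P_i\quad(i\ge0),
\end{equation}
where the $P_i$ are the perverse cohomology sheaves, and that the $P_i$ are semisimple.

\begin{proposition}\label{prop:nonzero}
The restriction of $u$ to $\pi^{-1}(K)$ is nonzero. Hence $p\ne0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:Y}(2), we may apply \eqref{eq:BBD} to $\pi:Y\to\Aff$ with $\eta$ pulled back from $M$. Then $\eta u=0$, because $H^{14}(M)=0$.

Outside a proper closed subvariety $T\subset\Aff$, the map $\pi$ agrees with the \'etale cover given by the Hurwitz space. Let $\cI$ be the intersection complex on $\Aff$ of the local system defined by that cover. Then $P_0=\cI\oplus P_0'$, and $P_0'$ and all $P_i$ with $i\ne0$ are supported on $T$. Let
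\[
 \tilde u\in H^{-1}(\Aff,R\pi_*\IC_Y)
\]
be the image of $u$ under the canonical map $\CC_Y[13]\to\IC_Y$. By proper base change, it suffices to show that the component of $\tilde u$ in $H^{-1}(\Aff,\cI)$ has nonzero restriction to $K$.

\smallskip
\emph{Step 1: the germ of $\tilde u$ at $0$ is nonzero.}
Take a projective resolution $r:Y'\to Y$. By the decomposition theorem, $\IC_Y[-13]$ is a summand of $Rr_*\CC_{Y'}$. The composite $\CC_Y\to\IC_Y[-13]\to Rr_*\CC_{Y'}$ is a nonzero multiple of the pullback map, since it is generically nonzero and $\operatorname{Hom}(\CC_Y,Rr_*\CC_{Y'})=H^0(Y')=\CC$. So if the germ vanished, $r^*u$ would vanish on $(\pi r)^{-1}(0)$. But this fibre is projective and maps onto $M$. It therefore contains a subvariety of dimension $6$ mapping onto $M$, on which $r^*u$ has positive degree.

\smallskip
\emph{Step 2: the component of $\tilde u$ in $\cI$ is nonzero.}
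Let $j:Y^\circ\to Y$ be the inclusion. Since $b\in M^\circ$, the class $\tilde u$ comes from $H^{-1}(\Aff,\cF)$, where $\cF=R\pi_*j_!\CC_{Y^\circ}[13]$. The stalk of $\cF$ in degree $m$ is $H^{m+13}_c$ of a fibre of $Y^\circ\to\Aff$. Every row of Lemma~\ref{lem:dim} with $d\ge1$ satisfies $\dim Z_d+d\le12$. So the points of $T$ whose fibre in $Y^\circ$ has dimension $l\ge0$ form a set of dimension at most $12-2l$. It follows that the cohomology sheaf of $\cF|_T$ in degree $m$ has support of dimension at most $-m-1$. In other words, $\cF|_T$ lies in perverse degrees $\le-1$. Hence $\cF$ has no nonzero morphism to $P_0'$ or to $P_i[-i]$ with $i>0$, and $\tilde u$ has no component in these summands.

The summands $P_i[-i]$ with $i\le-2$ have zero stalks in degree $-1$. So if the component in $\cI$ vanished, the germ of $\tilde u$ at $0$ would be a nonzero element of the stalk of $P_{-1}[1]$. Since $\eta:P_{-1}\to P_1$ is an isomorphism, we would get $\eta\tilde u\neq0$. This contradicts $\eta u=0$.

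\smallskip
\emph{Step 3: restriction from $H^{-1}(\Aff,\cI)$ to $H^{-1}(K,\cI)$ is injective.}
Let $L=\rho(\ii E)$. The Verdier dual $D\cI$ is perverse, so its cohomology sheaf in degree $-m$ has support of complex dimension at most $m$. By (R), this support meets $L$ in real dimension at most $m$. Hence $H^1_c(L,D\cI)=0$. Dually, the group $H^{-1}_L(\Aff,\cI)$ with supports in $L$ vanishes. So $H^{-1}(\Aff,\cI)$ injects into $H^{-1}(\Aff\setminus L,\cI)$.

Pullback along the finite group quotient $\rho$ is also injective, and $\rho^{-1}(\Aff\setminus L)=(E\setminus\{0\})\times\ii E$. The cohomology sheaves of $\cI$ are locally constant on the strata given by the multiplicities of the roots. These strata are preserved when the real and imaginary parts of the roots are rescaled by independent positive factors. By homotopy invariance for conic sheaves \cite[\S3.7]{KS90}, the cohomology of $\rho^*\cI$ on $(E\setminus\{0\})\times\ii E$ restricts isomorphically to $E\setminus\{0\}$, and then to the unit sphere of $E$. This sphere is $\rho^{-1}(K)$, so a class which vanishes on $K$ is zero.

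\smallskip
Steps 2 and 3 prove the first assertion, and Lemma~\ref{lem:zero} gives the second.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
By Lemma~\ref{lem:words} and Propositions~\ref{prop:prim} and~\ref{prop:nonzero}, $p$ is a nonzero $\Sym_6$-invariant primitive element of degree $14$ and group degree $e$. We conclude as in \cite{Zha26}. The elements $p\otimes1$ and $1\otimes p$ commute in the braided tensor square. So the component of $\Delta(p^m)$ of bidegree $(14,14m-14)$ is $m\,p\otimes p^{m-1}$. By induction all $p^m$ are nonzero. They have distinct degrees, so $\CC[p]$ is a polynomial algebra.

For $n\ge6$, the natural map $\FK_6\to\FK_n$ respects coproducts. It is injective, since sending every generator with an index greater than $6$ to zero gives a left inverse. Thus $\FK_n$ is infinite-dimensional and has a nonzero primitive element of degree $14$. This element maps to zero in $\mathcal B(V_n)$, whose primitive elements all have degree $1$.
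\end{proof}

\end{document}
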